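# Signed $p$-Kostka numbers are determined by ordinary $p$-Kostka numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannelli and Lim reduced the signed $p$-Kostka numbers to two families: the ordinary $p$-Kostka numbers, and the multiplicities of projective modules in signed Young permutation modules. We eliminate the second family. For every odd prime $p$, we express all signed $p$-Kostka numbers of degree $d$ explicitly in terms of the ordinary $p$-Kostka numbers of a single degree $r<(4pd)^8$. This follows from a more general theorem: every composition multiplicity of a Verma module for the distribution algebra of $GL(m|n)$ equals an explicitly labelled decomposition number of a symmetric group.

## 1. Introduction

Let $F$ be an algebraically closed field of odd characteristic $p$. For a pair of compositions $\gamma=(\alpha|\beta)$ of total size $d$, put
$$M(\gamma)=\operatorname{Ind}_{\mathfrak S_\alpha\times\mathfrak S_\beta}^{\mathfrak S_d}(F\boxtimes\operatorname{sgn}).$$
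The indecomposable summands of these modules are Donkin's signed Young modules $Y(\mu)$. They are labelled by the set $\mathscr P_p^2(d)$ of pairs of partitions of total size $d$ whose second component is divisible by $p$. The *signed $p$-Kostka numbers* are the multiplicities $k_{\gamma,\mu}=[M(\gamma):Y(\mu)]$. When both second components are empty, they are the *ordinary* $p$-Kostka numbers, which form a unitriangular matrix $\mathrm K_d$.

### Previous results

Donkin [D3, 2.3] proved that
$$k_{\gamma,\mu}=\dim L(\mu)_\gamma, \tag{1}$$
where $L(\mu)$ is the simple polynomial $GL(d|d)$-module of highest weight $\mu$. Reduction theorems and special cases appear in [GLOW, DL, LW], and non-vanishing results in [CEKO].

The strongest general reduction we know is the signed Klyachko formula of Giannelli and Lim [GL, Theorem 3.3]:
$$k_{(\alpha|\beta),(\lambda|p\mu)}=\sum k_{(\gamma^{(0)}|\delta^{(0)}),(\lambda(0)|\varnothing)}\prod_{i\ge1}k_{\gamma^{(i)},\lambda(i)}\,k_{\delta^{(i)},\mu(i-1)}.$$
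Here $\lambda(i),\mu(i)$ are the $p$-restricted terms of the $p$-adic expansions, and the sum is over suitable expansions $\alpha=\sum p^i\gamma^{(i)}$, $\beta=\sum p^i\delta^{(i)}$. The first factor is the multiplicity of a projective module in a signed Young permutation module. It remains an unknown input: for these numbers the formula is a tautology. Giannelli and Lim also express the diagonal blocks of the signed matrix through ordinary numbers [GL, Corollary 4.4].

In characteristic zero, super duality reduces the character problem for $GL(m|n)$ to a classical one [CL]. In characteristic $p$, typical weights are studied in [LS, Sh]. The analogue for quantum supergroups at roots of unity is studied in [TY]. We know of no earlier reduction covering all weights in characteristic $p$.

### New results

Let $G=GL(m|n)$ with $m,n\ge1$, and let $\mathbb X=\mathbb Z^{m+n}$ be its weight lattice, with basis $\epsilon_i$. Put $s_i(\lambda)=\lambda_1+\dots+\lambda_i$ and $|\lambda|=s_{m+n}(\lambda)$. Write $\mu\le\lambda$ if $|\mu|=|\lambda|$ and $s_i(\mu)\le s_i(\lambda)$ for all $i$. The positive roots are $\epsilon_i-\epsilon_j$ with $i<j$, and such a root is odd when $i\le m<j$.

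Define integers $\mathsf P(\theta)$ and $\overline{\mathsf P}(\theta)$, independent of $p$, by
$$\sum_\theta\mathsf P(\theta)e^{-\theta}=\frac{\prod_{\varphi>0\text{ odd}}(1+e^{-\varphi})}{\prod_{\varphi>0\text{ even}}(1-e^{-\varphi})}=\Big(\sum_\theta\overline{\mathsf P}(\theta)e^{-\theta}\Big)^{-1}.$$
The Verma module $Z(\lambda)$ for $\operatorname{Dist}(G)$ has character $\sum_\theta\mathsf P(\theta)e^{\lambda-\theta}$ and simple quotient $L(\lambda)$. Its composition multiplicities are defined by
$$\operatorname{ch}Z(\lambda)=\sum_{\mu\le\lambda}[Z(\lambda):L(\mu)]\operatorname{ch}L(\mu).$$

Let $S^\nu$ and $D^\pi$ denote James's Specht and simple modules. Let $\mathsf m$ be the Mullineux map, so that $D^\pi\otimes\operatorname{sgn}\cong D^{\mathsf m(\pi)}$. For a weight $\omega=(\alpha|\beta)$ whose two components are partitions, define the concatenations
$$h(\omega)=(\alpha_1,\dots,\alpha_m,\beta'_1,\beta'_2,\dots),\qquad g(\omega)=(\alpha_1,\dots,\alpha_m,\mathsf m(\beta)_1,\mathsf m(\beta)_2,\dots),$$
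the second when $\beta$ is $p$-regular.

Fix $d\ge1$. Call $\lambda\in\mathbb X$ *$d$-bounded* if $|s_i(\lambda)|\le d$ for all $i$. Every weight is $d$-bounded for large $d$. Fix a power $q$ of $p$ with
$$q>\max(4d,\ m+n),$$
and define $\xi\in\mathbb X$ by
$$\begin{aligned}
\xi_i&=n+(m+1-i)(q^6-1)-i(q-1)&&(1\le i\le m),\\
\xi_{m+j}&=(n+1-j)(q^4-1)-j(q-1)-m&&(1\le j\le n).
\end{aligned}$$

**Theorem A.** *Let $\lambda,\mu$ be $d$-bounded weights with $|\lambda|=|\mu|$. Then $h(\xi-\lambda)$ and $g(\xi-\mu)$ are partitions of $r=|\xi|-|\mu|<q^8$, the second is $p$-regular, and*
$$[Z(\lambda):L(\mu)]=[S^{h(\xi-\lambda)}:D^{g(\xi-\mu)}].$$

For the application, take $m=n=d$ and let $q$ be the least power of $p$ exceeding $4d$. Then $r=|\xi|-d<(4pd)^8$. Let $I$ be the finite set of $d$-bounded weights with $|\lambda|=d$, and let $I^+\subset I$ consist of those with non-negative entries. Adding or deleting zero parts, we regard every pair of compositions of total size $d$ as an element of $I^+$.

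Let $\operatorname{Kos}(\nu,\zeta)$ be the number of semistandard tableaux of shape $\nu$ and content $\zeta$. Using only the ordinary $p$-Kostka matrix $\mathrm K_r$, define an $I\times I$ matrix by
$$\mathbf A_{\lambda\mu}=\sum_{\zeta\vdash r}(\mathrm K_r^{-1})_{g(\xi-\mu)',\,\zeta}\ \operatorname{Kos}\big(h(\xi-\lambda)',\zeta\big).$$

**Theorem B.** *We have $\mathbf A_{\lambda\mu}=[S^{h(\xi-\lambda)}:D^{g(\xi-\mu)}]$, and $\mathbf A$ is unitriangular. For all $\mu\in\mathscr P_p^2(d)$ and $\gamma\in I^+$,*
$$k_{\gamma,\mu}=\sum_{\lambda\in I}(\mathbf A^{-1})_{\mu\lambda}\,\mathsf P(\lambda-\gamma). \tag{2}$$
*Moreover, in the Green ring of $F\mathfrak S_d$,*
$$[Y(\mu)]=\sum_{\gamma\in I^+}\sum_{\lambda\in I}\overline{\mathsf P}(\gamma-\lambda)\,[S^{h(\xi-\lambda)}:D^{g(\xi-\mu)}]\,[M(\gamma)]. \tag{3}$$

Formula (2) covers every signed $p$-Kostka number, including the projective ones left as inputs in [GL]. Since the ordinary numbers are among the signed ones, the two problems, taken over all degrees, are equivalent. Formula (3) recovers each signed Young module linearly from one column of a decomposition matrix. The formulas involve signs and a larger symmetric group, so they give a structural reduction rather than a fast algorithm.

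### Method

Shifting by a Steinberg weight is a classical device. It underlies Erdmann's realization of Weyl module multiplicities as decomposition numbers [E2], and the comparisons of tilting and simple characters in [So, A].

The obstacle in the super case is that $F\mathfrak S_r\to\operatorname{End}_G(V^{\otimes r})$, for $V$ the natural module, need not be surjective [CEKO]. A primitive idempotent of $F\mathfrak S_r$ therefore does not automatically cut out an indecomposable $G$-module. We use an irreducible Specht module to prove surjectivity on one Steinberg summand, and then transport this by partial traces to the summands we need.

## 2. Preliminaries

### The supergroup

We follow [BK, §§3–5]. Modules are weight supermodules in which the weight $(\alpha|\beta)$ has parity $|\beta|$, and homomorphisms are even. The Hopf superalgebra $U=\operatorname{Dist}(G)$ has a triangular decomposition $U^-U^0U^+$ and a PBW basis, with divided powers for the even root vectors.

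Let $G_0=GL_m\times GL_n$, with Weyl group $W$, longest element $w_0$ and Weyl modules $\Delta_0(\omega)$. "Dominant" means dominant for $G_0$. Raising matrix entries to the $q$-th power gives a Frobenius homomorphism $G\to G_0$.

Let $v_1,\dots,v_{m+n}$ be the standard basis of $V$. The negative odd root vectors $f_{ij}:v_i\mapsto v_{m+j}$, for $i\le m$ and $j\le n$, generate an exterior algebra $\Lambda\subset U^-$.

For dominant $\omega$, the Kac module $K(\omega)\cong\Lambda\otimes\Delta_0(\omega)$ is induced from $\Delta_0(\omega)$, with the positive odd root vectors acting as zero. It is the universal finite-dimensional highest weight module of weight $\omega$. Write $\chi(\omega)$ for its character. Put
$$\delta=(n,\dots,n\,|\,{-m},\dots,-m),\qquad\omega^*=\delta-w_0\omega.$$
Since $\delta$ is the sum of the positive odd roots, Weyl's formula gives
$$\chi(\omega)=\sum_{w\in W}\operatorname{sgn}(w)\operatorname{ch}Z(w\cdot\omega),\qquad\operatorname{ch}K(\omega)^*=\chi(\omega^*), \tag{4}$$
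where the dot action is that of $G_0$. In particular, the lowest weight of $K(\omega)$ is $-\omega^*$.

### Polynomial modules

The group $\mathfrak S_r$ acts on the right of $V^{\otimes r}$ by signed place permutations. The image of $U$ in $\operatorname{End}_F(V^{\otimes r})$ is the Schur superalgebra $S(r)=\operatorname{End}_{F\mathfrak S_r}(V^{\otimes r})$ [D3, 2.3; BK, §5]. Its modules are called *polynomial of degree $r$*. They are the subquotients of direct sums of copies of $V^{\otimes r}$, so tensor products of polynomial modules are polynomial. For $G$-modules, "projective" and "injective" will always refer to $S(r)$.

Matrix transposition preserves $S(r)$ and fixes the weight idempotents. It defines a character-preserving duality $N\mapsto N^\circ$ on polynomial modules.

For $p$-regular $\pi\vdash r$, choose a primitive idempotent $e_\pi\in F\mathfrak S_r$ belonging to $D^\pi$, and put
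$$X_\pi=V^{\otimes r}e_\pi.$$
Since $D^\pi$ is self-dual, $e_\pi$ is conjugate to its image under inversion of group elements. Hence $X_\pi^\circ\cong X_\pi$.

Call a partition $\nu$ a *hook* if $\nu_{m+1}\le n$. For a hook $\nu$, put
$$\alpha^\nu=(\nu_1,\dots,\nu_m),\qquad\beta^\nu=(\nu_{m+1},\nu_{m+2},\dots)'.$$
Call a dominant weight $\omega$ a *hook weight* if $\omega_m\ge n$ and $\omega_{m+n}\ge0$.

We use the following characteristic-zero results [BR, Se]. There is a decomposition $V^{\otimes r}=\bigoplus V_\nu\otimes S^\nu$ over the hooks $\nu\vdash r$. The module $V_\nu$ is simple of highest weight $(\alpha^\nu|\beta^\nu)$, so the characters $hs_\nu=\operatorname{ch}V_\nu$ are linearly independent. For a hook weight $\omega$, the Berele–Regev factorization states that $hs_{h(\omega)}=\chi(\omega)$. Consequently, in characteristic $p$:

**(H)** If $\omega$ is a hook weight, every composition factor of $K(\omega)$ is a composition factor of $V^{\otimes|\omega|}$.

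Let $\mathcal O$ be the ring of Witt vectors of $F$. Since $\mathfrak S_r$ permutes a basis of tensor space up to sign and $p\ne2$, the algebra $\operatorname{End}_{\mathcal O\mathfrak S_r}(V_{\mathcal O}^{\otimes r})$ reduces modulo $p$ to $S(r)$. Lifting idempotents in this algebra and in $\mathcal O\mathfrak S_r$ gives the Brauer reciprocity formulas
$$\operatorname{ch}P(L)=\sum_{\nu\text{ hook}}[hs_\nu:L]\,hs_\nu,\qquad\operatorname{ch}X_\pi=\sum_{\nu\text{ hook}}[S^\nu:D^\pi]\,hs_\nu. \tag{5}$$
Here $P(L)$ is the projective cover of a simple $S(r)$-module $L$, and $[hs_\nu:L]$ is the coefficient of $\operatorname{ch}L$ in $hs_\nu$.

### Symmetric groups

Recall from [JK] that $[S^\nu:D^\pi]\ne0$ implies $\nu\trianglelefteq\pi$, that $[S^\pi:D^\pi]=1$, and that $[S^{\nu'}:D^{\mathsf m(\pi)}]=[S^\nu:D^\pi]$. Blocks are classified by $p$-cores, or equivalently by residue contents. We also use three further theorems.

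**(R) Row removal** [D1]. Suppose that $\nu,\pi\vdash r$, that $\pi$ is $p$-regular, and that their first $m$ rows have the same total size. Then $[S^\nu:D^\pi]$ is the product of the decomposition number for their first $m$ rows and that for their remaining rows.

**(T) Tilting modules** [D2, E1]. Let $E$ be an ordinary vector space. Let $\nu,\pi\vdash r$ have at most $\dim E$ parts, with $\pi$ $p$-regular. Then $E^{\otimes r}e_\pi$ is the indecomposable tilting $GL(E)$-module $T(\pi)$, and $[S^\nu:D^\pi]=(T(\pi):\Delta(\nu))$.

**(F) Fayers' theorem** [F]. Suppose that, for each node of $\nu$ with hook length divisible by $p$, the $p$-adic valuation of the hook lengths is constant along its row or constant along its column. Then $S^\nu$ is irreducible.

Standard facts on Weyl filtrations, tilting modules and Steinberg modules of reductive groups are in [J, II.3, II.4, II.E].

Call $\omega=(\alpha|\beta)$ *admissible* if $\alpha$ and $\beta$ are strictly decreasing sequences of positive integers and $\alpha_m>|\beta|$. Then $\omega$ is a hook weight and $g(\omega)$ is a $p$-regular partition.

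**Lemma 1.** *Let $\omega=(\alpha|\beta)$ be admissible, and let $\nu\vdash|\omega|$ be a hook.*

1. *If $[S^\nu:D^{g(\omega)}]\ne0$, then $|\alpha^\nu|\le|\alpha|$.*
2. *If $|\alpha^\nu|=|\alpha|$, then $[S^\nu:D^{g(\omega)}]=[S^{\alpha^\nu}:D^\alpha]\,[S^{\beta^\nu}:D^\beta]$.*
3. *Every weight of $X_{g(\omega)}$ has $s_m\le|\alpha|$. The weight $\omega$ is maximal among them and has multiplicity one.*

*Proof.* Part 1 follows from dominance, and part 2 from (R) and tensoring with the sign module. The bound in part 3 follows from part 1 and (5).

Suppose that a weight $\ge\omega$ occurs in a term $hs_\nu$ of $\operatorname{ch}X_{g(\omega)}$. Then $(\alpha^\nu|\beta^\nu)\ge\omega$, so $|\alpha^\nu|=|\alpha|$. Part 2 and dominance give $(\alpha^\nu|\beta^\nu)\le\omega$. Thus $\nu=h(\omega)$, and this term has coefficient one. ∎

## 3. A Steinberg summand of tensor space

Define $\sigma=(a|b)$ by
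$$a_i=n+(m+1-i)(q^6-1),\qquad b_j=(n+1-j)(q^4-1).$$
Put $\Sigma=h(\sigma)$ and $R=|\sigma|$. Since $m+n<q$, we have
$$mn<q^2,\qquad|b|<q^6/2,\qquad a_m\ge q^6,\qquad R<q^8. \tag{6}$$
Thus $\sigma$ is admissible. The Weyl modules $\Delta(a)$ of $GL_m$ and $\Delta(b)$ of $GL_n$ are determinant twists of Steinberg modules, so they are simple and tilting.

**Lemma 2.** *We have $S^\Sigma\cong D^{g(\sigma)}$. This module is not a composition factor of $S^\nu$ for any hook $\nu\ne\Sigma$.*

*Proof.* The hook lengths of $\Sigma$ are as follows.

- At $(i,j)$ with $i\le m$ and $j\le n$, the hook length is $(m+1-i)q^6+(n+1-j)q^4-1$, which is prime to $p$.
- In a column with index greater than $n$, they are $c,c+q^6,c+2q^6,\dots$ for some $0<c<q^6$.
- In a row with index greater than $m$, they are $c,c+q^4,c+2q^4,\dots$ for some $0<c<q^4$.

By (F), $S^\Sigma$ is irreducible. By Lemma 1(2), it is $D^{g(\sigma)}$.

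We next describe the hooks with the same $p$-core as $\Sigma$. For a partition $\nu$, consider the set $\{\nu_i-i+m-n:i\ge1\}$. Call its non-negative elements *particles*, and the negative integers outside it *holes*. The number of particles minus the number of holes is $m-n$. A hook has at most $m$ particles, and hence at most $n$ holes.

In each residue class modulo $p$, the number of particles minus the number of holes is unchanged by removing a rim $p$-hook. The partition $\Sigma$ has particles $iq^6-1$ for $1\le i\le m$, and holes $-jq^4$ for $1\le j\le n$. Its core $\kappa$ has particles $ip-1$ and holes $-jp$, over the same ranges. So any hook with core $\kappa$ has exactly $m$ particles, all congruent to $-1$, and exactly $n$ holes, all congruent to $0$. Therefore:

$(*)$ Every hook with core $\kappa$ contains the $m\times n$ rectangle, and the lengths of its first $m$ rows and first $n$ columns are congruent modulo $p$ to those of $\kappa$.

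Now suppose that $\nu$ is a hook and that $S^\Sigma$ is a composition factor of $S^\nu$. Choose a standard $\Sigma$-tableau that first fills $\kappa$, then completes rows $1,\dots,m$ in order, and then fills the remaining nodes. By $(*)$, the middle stage consists of a number $\ell$ of horizontal strings of $p$ nodes.

Iterated $i$-restriction is exact, and on a Specht module it counts the standard tableaux with a given residue sequence. Hence there is a standard $\nu$-tableau with the same residue sequence as our $\Sigma$-tableau. For $0\le u\le\ell$, let $\nu^{(u)}$ be the shape of its first $|\kappa|+up$ entries. Comparing residue contents shows that each $\nu^{(u)}$ is a hook with core $\kappa$, and that $\nu^{(0)}=\kappa$.

By $(*)$, the $p$ nodes of $\nu^{(u+1)}/\nu^{(u)}$ lie either in one of the first $m$ rows or in one of the first $n$ columns. Their successive residues increase by $1$, whereas residues down a column decrease by $1$. As $p\ne2$, they lie in a row. Thus
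$$|\alpha^\nu|\ge|\alpha^\kappa|+\ell p=|a|.$$
Lemma 1 and (T) now give
$$0\ne[S^\nu:D^{g(\sigma)}]=(T(a):\Delta(\alpha^\nu))\,(T(b):\Delta(\beta^\nu)),$$
with the factors computed for $GL_m$ and $GL_n$. Since $T(a)=\Delta(a)$ and $T(b)=\Delta(b)$, we obtain $\nu=\Sigma$. ∎

**Lemma 3.** *The module $B=K(\sigma)$ is polynomial of degree $R$, and is simple, projective and injective. Every $G$-endomorphism of $V^{\otimes R}$ that factors through $B$ is induced by an element of $F\mathfrak S_R$.*

*Proof.* Write $D=S^\Sigma$. Choose an idempotent $e\in\mathcal O\mathfrak S_R$ acting as the identity on $D$ and as zero on all other simple $F\mathfrak S_R$-modules. Its rank on the characteristic-zero Specht module of shape $\nu$ is $[S^\nu:D]\dim D$. By Lemma 2, it acts on $V_{\mathcal O}^{\otimes R}$ as the projection onto the $\Sigma$-isotypic component. In particular, its action commutes with $\mathfrak S_R$.

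Since $D$ is simple, Burnside's theorem and Nakayama's lemma show that $\mathcal O\mathfrak S_R\to\operatorname{End}_{\mathcal O}(S^\Sigma_{\mathcal O})$ is surjective. The action on $V_{\mathcal O}^{\otimes R}e$ factors through this matrix algebra. Reducing modulo $p$ therefore gives a bimodule decomposition
$$V^{\otimes R}=(B'\otimes D)\oplus N,$$
where $\operatorname{ch}B'=hs_\Sigma=\chi(\sigma)$ and $N$ has no $\mathfrak S_R$-composition factor $D$. Hence
$$S(R)=\operatorname{End}_F(B')\times\operatorname{End}_{F\mathfrak S_R}(N).$$
So $B'$ is simple, projective and injective, and is not a composition factor of $N$. Its character shows that $B'\cong L(\sigma)\cong K(\sigma)$.

An endomorphism factoring through $B'$ lies in $\operatorname{End}_G(B'\otimes D)=\operatorname{End}_F(D)$, extended by zero on $N$. All such endomorphisms are induced by $F\mathfrak S_Re$. ∎

**Proposition 4.** *Let $0\le t<q^3/2$, and put $r=R-t$ and $\Omega=B\otimes(V^{\otimes t})^*$.*

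1. *The module $\Omega$ is polynomial of degree $r$, and is projective and injective.*
2. *Every $G$-endomorphism of $V^{\otimes r}$ that factors through $\Omega$ is induced by an element of $F\mathfrak S_r$.*
3. *If a nonzero summand $P$ of $\Omega$ is isomorphic to a summand of $X_\pi$, then $P\cong X_\pi$.*

*Proof.* (1) Put $\mathbf1=(1,\dots,1)$. The module $J=L(q\mathbf1)$ is one-dimensional, being a Frobenius pullback of a character of $G_0$. We have
$$\Omega\cong(B\otimes J^{-t})\otimes(V^*\otimes J)^{\otimes t}.$$
The factors are simple, with highest weights $\sigma-qt\mathbf1$ and $q\mathbf1-\epsilon_{m+n}$. These are hook weights, because $qt\le q^4-1$ and $q\ge n$. By (H), $\Omega$ is polynomial. For $N$ polynomial of degree $r$,
$$\operatorname{Hom}_G(\Omega,N)=\operatorname{Hom}_G(B,N\otimes V^{\otimes t}),\qquad\operatorname{Hom}_G(N,\Omega)=\operatorname{Hom}_G(N\otimes V^{\otimes t},B).$$
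Both functors are exact by Lemma 3.

(2) Under these adjunctions, a composite $V^{\otimes r}\to\Omega\to V^{\otimes r}$ is the partial supertrace, over the last $t$ factors, of a composite $V^{\otimes R}\to B\to V^{\otimes R}$. The latter is induced by $F\mathfrak S_R$.

It remains to see that the partial supertrace over one factor takes the image of $F\mathfrak S_{k+1}$ into that of $F\mathfrak S_k$. It is an $F\mathfrak S_k$-bimodule map. It sends the identity to $(m-n)\mathrm{id}$ and the transposition $(k,k+1)$ to $\mathrm{id}$. These two elements generate $F\mathfrak S_{k+1}$ as a bimodule.

(3) The projection of $V^{\otimes r}$ onto the copy of $P$ in $X_\pi$ factors through $\Omega$. By (2), it is induced by some $y\in F\mathfrak S_r$, and hence by $e_\pi ye_\pi$. It is thus a nonzero idempotent in a quotient of the local algebra $e_\pi F\mathfrak S_re_\pi$. It must be the identity on $X_\pi$. ∎

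## 4. Comparing multiplicities

Define $\tau\in\mathbb X$ by $\tau_i=i(q-1)$ for $i\le m$, and $\tau_{m+j}=m+j(q-1)$ for $j\le n$. We have $\sigma_i^*=-i(q^6-1)$ and $\sigma_{m+j}^*=-m-j(q^4-1)$. Hence
$$\xi=\sigma-\tau,\qquad\sigma^*+\tau\in q\mathbb X. \tag{7}$$

Fix a $d$-bounded weight $\mu$, and put
$$\eta=\tau+\mu,\qquad t=|\eta|,\qquad r=R-t.$$
The entries of $\mu$ have absolute value at most $2d$, and $4d\le q-1$. Therefore
$$0\le\eta_1\le\dots\le\eta_m,\qquad m\le\eta_{m+1}\le\dots\le\eta_{m+n}. \tag{8}$$
Also,
$$t\le(q-1)\binom{m+n+1}{2}-(q-2)mn+d<q^3/2,$$
so Proposition 4 applies.

Let $\Gamma$ be the set of weights of $V^{\otimes t}$, that is, the weights with non-negative entries summing to $t$. The bound on $t$ and (6) give the following for every $\gamma\in\Gamma$.

**(a)** Within each of their two components, the weights $\sigma-\gamma$ and $\sigma^*+\gamma$ decrease in steps of at least $q^4-1-t\ge q$.

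**(b)** The weight $\sigma-\gamma=(\alpha|\beta)$ is admissible, and $\alpha_m>|\beta|+mn$.

**Proposition 5.** *For every $\gamma\in\Gamma$,*
$$[K(\sigma^*+\gamma):L(\sigma^*+\eta)]=[S^{h(\sigma-\gamma)}:D^{g(\sigma-\eta)}].$$

*Proof.* Put
$$L=L(\sigma^*+\eta)^*,\qquad\omega=\sigma-\eta=(\alpha|\beta),\qquad\pi=g(\omega).$$
We show that $X_\pi$ is the projective cover of $L$, and then compare the two formulas in (5).

**Step 1: $L$ is polynomial, and $P=P(L)$ is a summand of $\Omega$.**

Since $(\sigma-w_0\eta)^*=\sigma^*+\eta$, equation (4) shows that $L$ is a composition factor of $K(\sigma-w_0\eta)$. By (b) and (H), it is polynomial of degree $r$.

By (8), $\theta=w_0\eta+\delta$ is a hook weight with $|\theta|=t$, and $K(\theta)$ has lowest weight $\eta$. Thus $L\otimes K(\theta)$ has lowest weight $-\sigma^*$, which is the lowest weight of the simple module $B$. So $B$ is a composition factor of $L\otimes K(\theta)$ and, by (H), of $L\otimes V^{\otimes t}$. As $B$ is projective,
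$$\operatorname{Hom}_G(\Omega,L)=\operatorname{Hom}_G(B,L\otimes V^{\otimes t})\ne0.$$
Hence $P$ is a summand of the projective module $\Omega$. In particular, $P$ is also injective.

**Step 2: the character of $P$.**

Let $\mathfrak u\subset U^-$ be spanned by the PBW monomials whose divided powers have exponents less than $q^6$ for roots of $GL_m$, and less than $q^4$ for roots of $GL_n$. It is the semidirect product of $\Lambda$ with the distribution algebras of the corresponding Frobenius kernels of the lower unitriangular groups. Thus it is a finite-dimensional, local, $\mathbb X$-graded Hopf superalgebra. Write $\mathfrak u_+$ for its augmentation ideal.

The two Steinberg modules are free of rank one over these distribution algebras [J, II.3.18]. So $B=\Lambda\otimes\Delta_0(\sigma)$ is free of rank one over $\mathfrak u$. By the tensor identity, $\Omega$ is graded free over $\mathfrak u$, and the weights of $\Omega/\mathfrak u_+\Omega$ are the $\sigma-\gamma$ with $\gamma\in\Gamma$. The summand $P$ is also graded free. Hence, for some integers $c_\gamma$,
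$$\operatorname{ch}P=\chi(\sigma)\sum_{\gamma\in\Gamma}c_\gamma e^{-\gamma}.$$
Both $\operatorname{ch}P$ and $\chi(\sigma)$ are $W$-invariant, so $c_{w\gamma}=c_\gamma$ for all $w\in W$. Weyl's formula then gives
$$\operatorname{ch}P=\sum_{\gamma\in\Gamma}c_\gamma\,\chi(\sigma-\gamma)=\sum_{\gamma\in\Gamma}c_\gamma\,hs_{h(\sigma-\gamma)}. \tag{9}$$
By (5), $c_\gamma=[K(\sigma-\gamma):L]$. Replacing $\gamma$ by $w_0\gamma$ and dualizing with (4), we obtain
$$c_\gamma=c_{w_0\gamma}=[K(\sigma^*+\gamma):L(\sigma^*+\eta)]. \tag{10}$$
In particular, $c_\eta=1$, and $c_\gamma=0$ unless $\gamma\ge\eta$. Thus $\omega$ is the greatest weight of $P$, and it has multiplicity one.

**Step 3: $K(\omega)$ embeds in $X_\pi$.**

By Lemma 1(3), there is a homomorphism $\phi:K(\omega)\to X_\pi$ that is nonzero in weight $\omega$. As a $G_0$-module, $X_\pi$ has a Weyl filtration, since it is a summand of $V^{\otimes r}$. A vector of maximal weight in such a module generates a Weyl module. So $\phi$ is injective on $\Delta_0(\omega)$.

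Let $f=\prod_{i,j}f_{ij}$, in any fixed order. The socle of $K(\omega)$ as a $\Lambda$-module is $f\Delta_0(\omega)$. It therefore suffices to prove that $f$ is injective on $X_\pi^{\rm top}$, the sum of the weight spaces with $s_m=|\alpha|$.

Obtain $\omega^-$ from $\omega$ by subtracting $mn$ from each of the first $m$ entries. It is admissible by (b). Put $\pi^-=g(\omega^-)$. For $\dim E\ge r$, the tilting module $T(\pi^-)\otimes(\bigwedge^mE)^{\otimes mn}$ has highest weight $\pi$, so it has $T(\pi)$ as a summand. Apply the classical Schur functor, using (T), and then apply $V^{\otimes r}\otimes_{F\mathfrak S_r}-$. This shows that $X_\pi$ is a summand of
$$X_{\pi^-}\otimes\big(\textstyle\bigwedge^mV\big)^{\otimes mn},\qquad\text{where }\ \bigwedge^mV=V^{\otimes m}\otimes_{F\mathfrak S_m}\operatorname{sgn}.$$

By Lemma 1(3), the weights of $X_{\pi^-}$ have $s_m\le|\alpha|-m^2n$. The weights of $\bigwedge^mV$ have $s_m\le m$, with equality only on the line spanned by $u=v_1\wedge\dots\wedge v_m$. So every nonzero vector of $X_\pi^{\rm top}$ has the form $x\otimes u^{\otimes mn}$ with $x\ne0$.

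Index the last $mn$ tensor factors by the pairs $(i,j)$, and expand $f(x\otimes u^{\otimes mn})$ by the Leibniz rule. Take the component in which factor $(i,j)$ has weight $\operatorname{wt}(u)-\epsilon_i+\epsilon_{m+j}$ for every $(i,j)$. In this component each of these factors receives exactly one operator, which must be $f_{ij}$. The component is therefore
$$\pm\,x\otimes\bigotimes_{i,j}f_{ij}u.$$
Each $f_{ij}u$ is a wedge of distinct basis vectors, so the component is nonzero. Thus $\phi$ is injective.

**Step 4: $P\cong X_\pi$.**

By Step 3, $K(\omega)$ is polynomial. Both $P$ and $P^\circ$ are injective and have greatest weight $\omega$. Each receives a map from $K(\omega)$ that is nonzero in weight $\omega$. Extending these maps along $\phi$ gives maps
$$X_\pi\to P,\qquad X_\pi\to P^\circ,$$
which are isomorphisms on the one-dimensional $\omega$-weight spaces.

Dualizing the second gives a map $P\to X_\pi^\circ\cong X_\pi$ with the same property. The composite $P\to X_\pi\to P$ is therefore not nilpotent. Since $P$ is indecomposable, it is an automorphism. Thus $P$ is a summand of $X_\pi$, and Proposition 4(3) gives $P\cong X_\pi$.

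Comparing (9) with the second formula in (5) now yields $c_\gamma=[S^{h(\sigma-\gamma)}:D^\pi]$. Together with (10), this proves the proposition. ∎

## 5. Proofs of the main theorems

The last ingredient is the super version of a familiar periodicity property of simple modules.

**Lemma 6.** *Let $\theta\in\mathbb X$ satisfy $|\theta|=0$ and $0\le s_i(\theta)<q$ for all $i$. Then $\dim L(\lambda)_{\lambda-\theta}$ depends only on the class of $\lambda$ modulo $q\mathbb X$.*

*Proof.* Every weight is a difference of dominant weights. So it suffices to compare $\lambda$ with $\lambda+q\zeta$ for dominant $\zeta$. Let $H$ be the Frobenius pullback of the simple $G_0$-module of highest weight $\zeta$. Its weights lie in $q\mathbb X$. Let $z\in H$ and $v\in L(\lambda)$ be highest weight vectors.

No weight $\theta'$ with $0<\theta'\le\theta$ lies in $q\mathbb X$. Hence elements of $U^\pm$ of weight $\pm\theta'$ act as zero on $H$. The coproduct then gives
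$$x(y\otimes z)=xy\otimes z\qquad(x\in U^\pm_{\pm\theta},\ y\in L(\lambda)).$$

Consider the highest weight module $C=U(v\otimes z)\subseteq L(\lambda)\otimes H$. By the displayed identity, its weight space of weight $\lambda+q\zeta-\theta$ is $L(\lambda)_{\lambda-\theta}\otimes z$. Since $L(\lambda)$ is simple, any nonzero vector in this space is sent to $v\otimes z$ by some element of $U^+_\theta$. So this space meets the maximal submodule of $C$ trivially, and it maps isomorphically onto the corresponding weight space of $L(\lambda+q\zeta)$. ∎

*Proof of Theorem A.* Put $\eta=\tau+\mu$ and $\gamma=\tau+\lambda$. Both satisfy (8), so both lie in $\Gamma$. The assertions about the partitions follow from (b), (6) and (7).

Write $\sigma^*+\tau=q\zeta$, and put $\tilde\lambda=\lambda+q\zeta$ and $\tilde\mu=\mu+q\zeta$. Proposition 5 and (4) give
$$[S^{h(\xi-\lambda)}:D^{g(\xi-\mu)}]=[K(\tilde\lambda):L(\tilde\mu)]=\sum_{w\in W}\operatorname{sgn}(w)\,[Z(w\cdot\tilde\lambda):L(\tilde\mu)].$$
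If $w\ne1$, then (a) implies $w\cdot\tilde\lambda\le\tilde\lambda-q(\epsilon_i-\epsilon_{i+1})$ for some $i\ne m$. But $s_i(\tilde\lambda-\tilde\mu)\le2d<q$, so $w\cdot\tilde\lambda\not\ge\tilde\mu$. Only the term $[Z(\tilde\lambda):L(\tilde\mu)]$ remains.

If $\mu\not\le\lambda$, this term and $[Z(\lambda):L(\mu)]$ both vanish. Otherwise, by unitriangularity, $[Z(\lambda):L(\mu)]$ is determined by $\mathsf P$ and the numbers $\dim L(\nu)_{\rho}$ for weights $\mu\le\rho\le\nu\le\lambda$. For these weights, $s_i(\nu-\rho)\le2d<q$. By Lemma 6, the numbers are unchanged by translation by $q\zeta$. Hence $[Z(\tilde\lambda):L(\tilde\mu)]=[Z(\lambda):L(\mu)]$. ∎

*Proof of Theorem B.* For partitions $\rho,\nu\vdash r$, let $y_{\rho,\nu}$ be the multiplicity of the irreducible character labelled by $\nu$ in the ordinary character of the Young module $Y^\rho$. Young's rule gives
$$\operatorname{Kos}(\nu,\zeta)=\sum_{\rho\vdash r}k_{\zeta,\rho}\,y_{\rho,\nu}.$$
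For $p$-regular $\pi$, the module $Y^{\pi'}$ is the projective cover of $D^\pi\otimes\operatorname{sgn}$ (see [DL, §2]). Thus $y_{\pi',\nu'}=[S^\nu:D^\pi]$. Inverting $\mathrm K_r$ and applying Theorem A, we obtain
$$\mathbf A_{\lambda\mu}=[S^{h(\xi-\lambda)}:D^{g(\xi-\mu)}]=[Z(\lambda):L(\mu)].$$
In particular, $\mathbf A$ is unitriangular.

Define $I\times I$ matrices by $\mathbf P_{\lambda\gamma}=\mathsf P(\lambda-\gamma)$ and $\mathbf C_{\mu\gamma}=\dim L(\mu)_\gamma$. Any weight lying between two elements of $I$ belongs to $I$. Therefore
$$\mathbf P=\mathbf A\mathbf C,\qquad(\mathbf P^{-1})_{\gamma\lambda}=\overline{\mathsf P}(\gamma-\lambda).$$
The identity $\mathbf C=\mathbf A^{-1}\mathbf P$, together with (1), proves (2).

Finally, let $\hat\mu\in\mathscr P_p^2(d)$. All weights of the polynomial module $L(\hat\mu)$ lie in $I^+$. By (1), the coefficient of $[Y(\hat\mu)]$ on the right of (3) is
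$$(\mathbf C\mathbf P^{-1}\mathbf A)_{\hat\mu\mu},$$
and $\mathbf C\mathbf P^{-1}\mathbf A$ is the identity matrix. This proves (3). ∎

## 6. All irreducible characters of $GL(m|n)$

Theorem A places no restriction on the ranks, on typicality, or on the odd prime $p$. It also applies to non-polynomial weights.

**Corollary 7.** *Let $m,n\ge1$, and let $\mu,\gamma$ be $d$-bounded weights with $|\mu|=|\gamma|$. Let $\mathbf A$ be the matrix $\big([S^{h(\xi-\lambda)}:D^{g(\xi-\nu)}]\big)_{\lambda,\nu}$, indexed by the $d$-bounded weights with $|\lambda|=|\nu|=|\mu|$. Then*
$$\dim L(\mu)_\gamma=\sum_\lambda(\mathbf A^{-1})_{\mu\lambda}\,\mathsf P(\lambda-\gamma).$$
*Every nonzero entry of $\mathbf A$ is the value at $1$ of an antispherical $p$-Kazhdan–Lusztig polynomial of affine type $A$.*

*Proof.* The identity $\mathbf P=\mathbf A\mathbf C$ holds exactly as above. By (T), each entry of $\mathbf A$ is the multiplicity of a Weyl module in an indecomposable tilting module for $GL_r$. Riche and Williamson [RW] proved, for all $p$, that the nonzero multiplicities of this kind are values at $1$ of antispherical $p$-Kazhdan–Lusztig polynomials. ∎

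**Example.** Take $m=n=1$, so that $\xi=(q^6-q+1\,|\,q^4-q-1)$. The partition $h(\xi-\lambda)$ has the form $(r-j,1^j)$, and $r\equiv-|\lambda|\pmod p$. The two-dimensional module $Z(\lambda)$ is simple if $p\nmid|\lambda|$, and has two composition factors otherwise. Theorem A matches this with Peel's classical result: for $0<j<r-1$, the module $S^{(r-j,1^j)}$ is simple if $p\nmid r$, and has two composition factors otherwise.
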